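\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coroalph}[theoalph]{Corollary}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\mK}{\mathfrak{m}_K}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\tlambda}{\widetilde{\lambda}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Existence of optimal cycles]{A short proof of the existence of optimal cycles in ultrametric dynamics}
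\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindahl and Rivera-Letelier bounded from below the distance between an irrationally indifferent fixed point of an ultrametric germ and its cycles, and found polynomials attaining the bound for every period at once.
We give a short and self-contained proof of the existence of these polynomials, and of the relation between optimal cycles and minimal ramification in odd residue characteristic.
All the lower ramification numbers we need come from a single pigeonhole argument.
In positive characteristic the cycles are produced by an induction on the period, which also shows that no genericity hypothesis is needed there.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

By the work of Yoccoz~\cite{Yoc95}, the small cycles of a non-linearizable complex quadratic polynomial come about as close to its irrationally indifferent fixed point as the multiplier permits.
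Lindahl and Rivera-Letelier found an exact version of this phenomenon over ultrametric fields~\cite{LR16a}.
They proved a lower bound for the norm of a periodic point in terms of its period and of the multiplier at the origin, and they exhibited polynomials of small degree for which the bound is always an equality.

The purpose of this paper is to give an elementary proof of their theorem.
Two things must be established: that the reduction of the polynomial has prescribed lower ramification numbers, and that the periodic points counted by these numbers do not collapse onto cycles of smaller period.
We settle each of them in a few lines, and no result from the papers cited below is used in the proofs.

Precise statements and a comparison with the earlier proofs follow.

\subsection{Optimal cycles}
\label{ss:optimal intro}
Throughout the paper~$p$ is a prime number and~$(K, |\cdot|)$ is an algebraically closed ultrametric field of residue characteristic~$p$.
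We write~$\OK$ for the closed unit disk of~$K$, $\mK$ for the open unit disk, and~$\tK$ for the residue field; a tilde denotes reduction.
We fix~$\lambda$ in~$K$ with~$|\lambda| = 1$ whose reduction has finite order~$q$ in~$\tK^*$, so~$p$ does not divide~$q$.
The $m$-th iterate of a map~$f$ is denoted by~$f^m$.
As in~\cite{LR16a}, only periodic points in~$\mK$ are considered.

Let~$n \ge 1$ satisfy~$\lambda^{qp^n} \neq 1$, and let~$z_0$ be a periodic point of minimal period~$qp^n$ of a series~$f(z) = \lambda z + \cdots$ in~$\OK[[z]]$.
The lower bound of~\cite{LR16a} reads
\begin{equation}
\label{e:bound}
|z_0| \ge \left| \frac{\lambda^{qp^n} - 1}{\lambda^{qp^{n - 1}} - 1} \right|^{\frac{1}{qp^n}}.
\end{equation}
When equality holds, the orbit of~$z_0$ is called an \emph{optimal cycle of period~$qp^n$}.
The following is~\cite[Theorem~A]{LR16a}.

\begin{theoalph}
\label{t:existence}
Suppose~$\lambda^q \neq 1$, and in characteristic zero suppose also that~$\lambda$ is transcendental over~$\Q$.
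Then some polynomial~$P(z) = \lambda z + \cdots$ in~$\OK[z]$ of degree at most~$2q + 1$ has an optimal cycle of period~$qp^n$ for every~$n \ge 1$.
\end{theoalph}

We show that one can take
\begin{equation}
\label{e:polynomials}
P(z) :=
\begin{cases}
\lambda z + z^{q + 1} & \text{if~$p$ is odd and~$p \nmid q + 1$;} \\
\lambda z + \lambda z^{q + 1} + z^{2q + 1} & \text{if~$p$ is odd and~$p \mid q + 1$;} \\
\lambda z + \lambda (\lambda^q - 1) z^{q + 1} + z^{2q + 1} & \text{if~$p = 2$.}
\end{cases}
\end{equation}
These are variants of the polynomials in~\cite[\S5.2]{LR16a}.
In characteristic~$2$ the construction given there uses a coefficient that is algebraically independent of~$\lambda$.
The last line of~\eqref{e:polynomials} needs no such element, so it also applies when~$K$ is algebraic over~$\F_2(\lambda)$.

\subsection{Minimally ramified power series}
\label{ss:ramified intro}
Let~$k$ be a field of characteristic~$p$, and denote by~$\ord$ the order of vanishing at~$0$ on~$k[[x]]$.
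The \emph{lower ramification numbers} of a series~$h(x) = x + \cdots$ in~$k[[x]]$ are
$$ i_n(h) := \ord \left( h^{p^n}(x) - x \right) - 1, \quad n \ge 0. $$
If~$\gamma$ in~$k^*$ has order~$q$, then a series~$g(z) = \gamma z + \cdots$ in~$k[[z]]$ is \emph{minimally ramified} if
$$ i_n(g^q) = q (1 + p + \cdots + p^n) \quad \text{for every } n \ge 0. $$
This notion is due to Laubie, Movahhedi, and Salinier~\cite{LMS02} for~$q = 1$, and to~\cite{LR16a} in general.

\begin{theoalph}
\label{t:criterion}
Suppose~$p$ is odd, and let~$P(z) = \lambda z + \cdots$ be in~$\OK[z]$.
\begin{enumerate}
\item[1.]
If~$P$ has an optimal cycle of period~$qp^n$ for some~$n \ge 1$, then it has no other cycle of minimal period~$qp^n$, and~$\tP$ is minimally ramified.
\item[2.]
Suppose~$\tP$ is minimally ramified and~$\lambda^q \neq 1$.
In characteristic zero, suppose also that for every~$m \ge 1$ the zeros of~$P^m(z) - z$ are simple.
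Then for every~$n \ge 1$ the polynomial~$P$ has exactly one cycle of minimal period~$qp^n$, and this cycle is optimal.
\end{enumerate}
\end{theoalph}

The extra hypothesis in characteristic zero holds if the coefficients of~$P$ are algebraically independent over~$\Q$ (Lemma~\ref{l:simple}).
Thus Theorem~\ref{t:criterion} contains \cite[Theorem~B]{LR16a}, and it shows that in characteristic~$p$ the algebraic independence assumed there can be replaced by~$\lambda^q \neq 1$.
It also gives the dichotomy for quadratic polynomials~\cite[Theorem~C]{LR16a}.

\begin{coroalph}
\label{c:quadratic}
Let~$p$ be odd, let~$\lambda$ be as in Theorem~\ref{t:existence}, and put~$P(z) := \lambda z + z^2$.
If~$\tP$ is minimally ramified, then for every~$n \ge 1$ the polynomial~$P$ has exactly one cycle of minimal period~$qp^n$, and this cycle is optimal.
Otherwise, $P$ has an optimal cycle of period~$qp^n$ for no~$n \ge 1$.
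\end{coroalph}

\subsection{Earlier proofs and strategy}
\label{ss:strategy}
In~\cite{LR16a} the lower ramification numbers are obtained from an extension of Sen's theorem~\cite{Sen69}, a theorem of Laubie and Sa{\"\i}ne~\cite{LS98}, and a computation of the $p$-th iterate that goes back to~\cite[\emph{Exemple}~3.19]{Riv03}.
Lindahl and Rivera-Letelier later avoided~\cite{LS98} by computing the first two significant terms of every $p^n$-th iterate~\cite[Main Lemma]{LR16b}.
Nordqvist and Rivera-Letelier~\cite{NR20} treated fixed points of higher multiplicity, giving one proof based on~\cite{LS98} and a longer self-contained one.

Our formula for the leading term of~$h^{p^n}(x) - x$, Proposition~\ref{p:leading}, is contained in~\cite[Main Lemma]{LR16b}; what is different is its proof.
Like the papers above, we use the operator~$\Delta \varphi = \varphi \circ h - \varphi$.
Its matrix, and the periodicity of the entries modulo~$p$, are familiar tools for the Nottingham group, see Keating~\cite{Kea05}; see also York~\cite{Yor90} for early work on $p$-th powers in that group.
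Our observation is that on a series of order~$2$ modulo~$p$, the operator~$\Delta^{p - 1}$ raises the exponent of the leading term by~$p$ and multiplies its coefficient by a constant, whatever the other terms are (Lemma~\ref{l:block}).
Since~$p^n \equiv 1 \bmod (p - 1)$, this handles all~$n$ at once.
There is no second coefficient to follow and no sum to evaluate.

To prevent cycles from collapsing, \cite{LR16a} excludes parabolic cycles in the whole plane.
In characteristic~$p$ this is done by proving, case by case, that all the cycles of an auxiliary polynomial are repelling~\cite[Lemma~5.9]{LR16a}.
We replace this by a local induction (Proposition~\ref{p:cycles}): the cycle born at each step uses up all the available zeros, so its multiplier is not~$1$, and in characteristic~$p$ no $p$-th power of this multiplier is then equal to~$1$.

The other ingredients are not new, and we include their short proofs.
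Lemma~\ref{l:bound}, the specialization to~$z^d$ in Lemma~\ref{l:simple}, the substitution~$x = z^q$, and the use of reductions with~$i_0 = 2q$ when~$p = 2$ are taken from~\cite{LR16a}.
Reading~$i_n - i_{n - 1}$ as a number of periodic points is an idea of Lubin~\cite{Lub95}, and the role of multipliers in the collapse of cycles is studied in general by Morton and Silverman~\cite{MS95}.

\subsection{Organization}
\label{ss:organization}
In~\S\ref{s:periodic} we give a criterion for optimal cycles in terms of lower ramification numbers, and in~\S\ref{s:ramified} we compute these numbers.
Theorem~\ref{t:existence} is proved in~\S\ref{ss:proof of existence}.
Theorem~\ref{t:criterion} and Corollary~\ref{c:quadratic} are proved in~\S\ref{ss:proof of criterion}, which is not needed for Theorem~\ref{t:existence}.
Statements of~\cite{LR16a} are numbered as in its arXiv version.

\section{Periodic points in the unit disk}
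\label{s:periodic}
In this section we fix a polynomial~$P(z) = \lambda z + \cdots$ in~$\OK[z]$.
After setting up notation in~\S\ref{ss:preliminaries}, we produce its optimal cycles in~\S\ref{ss:cycles}.

\subsection{Preliminaries}
\label{ss:preliminaries}
A polynomial~$F$ in~$\OK[z]$ with~$\tF \neq 0$ has exactly~$\ord(\tF)$ zeros in~$\mK$, counted with multiplicity.
To see this, write~$F$ as a constant times factors~$z - \alpha$ with~$|\alpha| \le 1$ and~$1 - \beta z$ with~$|\beta| < 1$, note that the constant has norm~$1$, and reduce.

For nonzero~$z$ in~$\mK$ we have~$|P^m(z) / z - \lambda^m| < 1$.
Hence~$P$ preserves the norm on~$\mK$, and every period of a nonzero periodic point is a multiple of~$q$.

For~$n \ge 0$ put
$$ F_n(z) := P^{qp^n}(z) - z,
\quad \text{so that} \quad
\ord(\tF_n) = i_n(\tP^q) + 1. $$
Given~$n \ge 1$, put~$H := P^{qp^{n - 1}}$ and define~$D_j$ in~$\OK[y, z]$ by~$H^j(y) - H^j(z) = (y - z) D_j(y, z)$.
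Setting~$y = H(z)$ and summing over~$j$ gives
\begin{equation}
\label{e:factorization}
F_n = F_{n - 1} \Phi_n,
\quad \text{where} \quad
\Phi_n(z) := \sum_{j = 0}^{p - 1} D_j(H(z), z) \in \OK[z].
\end{equation}

\subsection{Producing optimal cycles}
\label{ss:cycles}
The purpose of this subsection is to prove the following criterion and to give two ways of verifying its hypotheses.

\begin{prop}
\label{p:cycles}
Suppose that the numbers~$i_n(\tP^q)$ are finite, that
\begin{equation}
\label{e:increment}
i_n(\tP^q) - i_{n - 1}(\tP^q) = qp^n \quad \text{for every } n \ge 1,
\end{equation}
and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $K$ has characteristic~$p$, and the zeros of~$F_0$ in~$\mK$ are simple;
\item[(b)] for every~$n \ge 0$ the zeros of~$F_n$ in~$\mK$ are simple.
\end{enumerate}
Then for every~$n \ge 1$ the polynomial~$P$ has exactly one cycle of minimal period~$qp^n$, and this cycle is optimal.
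\end{prop}

We first record when equality holds in~\eqref{e:bound}.

\begin{lemm}
\label{l:bound}
Let~$n \ge 1$ satisfy~$\lambda^{qp^n} \neq 1$, and let~$\cC$ be a cycle of~$P$ of minimal period~$qp^n$.
Then~$\cC$ is optimal if and only if~$\ord(\tPhi_n) = qp^n$.
In that case the zeros of~$\Phi_n$ in~$\mK$ are simple and they are the points of~$\cC$, and~$P$ has no other cycle of minimal period~$qp^n$.
\end{lemm}
\begin{proof}
A point of minimal period~$qp^n$ is a zero of~$F_n$ and not of~$F_{n - 1}$, so it is a zero of~$\Phi_n$.
Dividing by a monic polynomial, we get~$\Phi_n(z) = \Psi(z) \prod_{w \in \cC} (z - w)$ with~$\Psi$ in~$\OK[z]$.
All the points of~$\cC$ have the same norm, so for~$z_0$ in~$\cC$,
$$ \left| \frac{\lambda^{qp^n} - 1}{\lambda^{qp^{n - 1}} - 1} \right| = |\Phi_n(0)| = |\Psi(0)| \cdot |z_0|^{qp^n}. $$
Thus~\eqref{e:bound} holds, with equality if and only if~$|\Psi(0)| = 1$, that is, $\ord(\tPhi_n) = qp^n$.
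In that case~$\Psi$ has no zero in~$\mK$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cycles}]
Let~$n \ge 1$ and suppose that the zeros of~$F_{n - 1}$ in~$\mK$ are simple, as is the case for~$n = 1$.
By induction, it suffices to prove the conclusion for~$n$ and to show that the zeros of~$F_n$ in~$\mK$ are simple.

Every zero~$w$ of~$F_{n - 1}$ in~$\mK$ is a simple zero of~$F_n$.
Under~(b) this is assumed.
Under~(a), the number~$\mu := (P^{qp^{n - 1}})'(w)$ is different from~$1$ because~$w$ is a simple zero of~$F_{n - 1}$, so
$$ F_n'(w) = \mu^p - 1 = (\mu - 1)^p \neq 0. $$
It follows that~$F_{n - 1}$ and~$\Phi_n$ have no common zero in~$\mK$.
Taking~$w = 0$, we also get~$\lambda^{qp^n} \neq 1$.

By~\eqref{e:increment} we have~$\ord(\tPhi_n) = qp^n > 0$, so~$\Phi_n$ has a zero~$z_0$ in~$\mK$.
Since~$F_{n - 1}(z_0) \neq 0$, the point~$z_0$ is nonzero, and its minimal period is a multiple of~$q$ that divides~$qp^n$ but not~$qp^{n - 1}$.
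So this period is~$qp^n$.
By Lemma~\ref{l:bound} the cycle of~$z_0$ is optimal, it is the only one of this minimal period, and the zeros of~$\Phi_n$ in~$\mK$ are simple.
Hence the zeros of~$F_n = F_{n - 1} \Phi_n$ in~$\mK$ are simple too.
\end{proof}

\begin{lemm}
\label{l:simple}
The following properties hold.
\begin{enumerate}
\item[1.]
If~$\lambda^q \neq 1$ and~$i_0(\tP^q) = q$, then the zeros of~$F_0$ in~$\mK$ are simple.
\item[2.]
Let~$Q_t(z)$ be a polynomial of degree~$d \ge 2$ in~$z$, with coefficients in~$\Z[t_1, \ldots, t_r]$, that becomes~$z^d$ for some value of~$t$ in~$\Z^r$.
Suppose~$K$ has characteristic zero and~$P = Q_\tau$, where the coordinates of~$\tau \in K^r$ are algebraically independent over~$\Q$.
Then for every~$m \ge 1$ the zeros of~$P^m(z) - z$ are simple.
\end{enumerate}
\end{lemm}
\begin{proof}
\partn{1}
The polynomial~$F_0$ has~$q + 1$ zeros in~$\mK$, counted with multiplicity, and~$0$ is a simple one.
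So there is a nonzero one, and its minimal period is~$q$.
Its orbit and~$0$ are~$q + 1$ distinct zeros.

\partn{2}
The discriminant of~$Q_t^m(z) - z$ is in~$\Z[t_1, \ldots, t_r]$.
It is a nonzero polynomial, because one of its values is the discriminant of~$z^{d^m} - z$.
So it does not vanish at~$\tau$.
\end{proof}

\section{Minimally ramified power series}
\label{s:ramified}
In this section~$k$ is a field of characteristic~$p$.
We compute lower ramification numbers for series tangent to the identity in~\S\ref{ss:leading}, and pass to multipliers of order~$q$ in~\S\ref{ss:order q}.
We write~$O(x^j)$ for an element of~$x^j k[[x]]$, and put
$$ s_n := \frac{p^n - 1}{p - 1},
\quad \text{so that} \quad
s_{n + 1} = 1 + p s_n = s_n + p^n. $$

\subsection{The leading term of the iterates}
\label{ss:leading}
Fix a series~$h(x) = x + a x^2 + b x^3 + \cdots$ in~$k[[x]]$.

\begin{prop}
\label{p:leading}
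For every~$n \ge 0$ the following properties hold.
\begin{enumerate}
\item[1.]
If~$p$ is odd and~$c := a^{p - 2} (a^2 - b)$, then
$$ h^{p^n}(x) - x = a c^{s_n} x^{s_{n + 1} + 1} + O(x^{s_{n + 1} + 2}). $$
\item[2.]
If~$p = 2$, $a = 0$, and~$b \neq 0$, then~$i_n(h) = 2^{n + 1}$.
\end{enumerate}
\end{prop}

Consider the $k$-linear operator~$\Delta \varphi := \varphi \circ h - \varphi$ on~$k[[x]]$.
In characteristic~$p$ we have~$(1 + \Delta)^{p^n} = 1 + \Delta^{p^n}$, and therefore
\begin{equation}
\label{e:iterate}
\Delta^{p^n} \varphi = \varphi \circ h^{p^n} - \varphi;
\quad \text{in particular} \quad
\Delta^{p^n} x = h^{p^n}(x) - x.
\end{equation}
Expanding~$h(x)^j = x^j (1 + ax + bx^2 + \cdots)^j$ gives
\begin{equation}
\label{e:monomial}
\Delta x^j = j a x^{j + 1} + \left( j b + \binom{j}{2} a^2 \right) x^{j + 2} + O(x^{j + 3}).
\end{equation}
The proposition is proved after the next lemma, which is the main step.

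\begin{lemm}
\label{l:block}
Suppose~$p$ is odd, and let~$j \ge 2$ satisfy~$j \equiv 2 \bmod p$.
If~$\varphi = \alpha x^j + O(x^{j + 1})$ with~$\alpha$ in~$k$, then
$$ \Delta^{p - 1} \varphi = c \alpha x^{j + p} + O(x^{j + p + 1}). $$
\end{lemm}
\begin{proof}
Let~$\varphi_i$ be the coefficient of~$x^i$ in~$\varphi$, and~$w(i, i')$ the coefficient of~$x^{i'}$ in~$\Delta x^i$.
Since~$w(i, i') = 0$ for~$i' \le i$, the series~$\Delta^{p - 1} \varphi$ is congruent modulo~$x^{j + p + 1}$ to the sum of the terms
$$ \varphi_{j_0} \, w(j_0, j_1) \cdots w(j_{p - 2}, j_{p - 1}) \, x^{j_{p - 1}} $$
over all chains~$j \le j_0 < j_1 < \cdots < j_{p - 1} \le j + p$.
Such a chain omits exactly one of the~$p + 1$ integers~$j, \ldots, j + p$.

Put~$m := j + p - 2$, which is a multiple of~$p$.
If a chain contains~$m$, then its next element is~$m + 1$ or~$m + 2$, since it cannot omit both.
But~$w(m, m + 1) = w(m, m + 2) = 0$ by~\eqref{e:monomial}, because~$p$ is odd.
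So the only chain that can contribute is
$$ j, \; j + 1, \; \ldots, \; m - 1, \; m + 1, \; m + 2 = j + p. $$
By~\eqref{e:monomial}, its steps from~$j$ to~$m - 1$ contribute~$(p - 2)! \, a^{p - 3}$, which equals~$a^{p - 3}$ by Wilson's theorem.
The last two steps contribute~$w(m - 1, m + 1) = a^2 - b$ and~$w(m + 1, m + 2) = a$.
The product of these three factors is~$c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:leading}]
\partn{1}
Since~$p^n = 1 + (p - 1) s_n$, by~\eqref{e:iterate} we have
$$ h^{p^n}(x) - x = (\Delta^{p - 1})^{s_n} (\Delta x),
\quad \text{where} \quad
\Delta x = a x^2 + O(x^3). $$
Applying Lemma~\ref{l:block} $s_n$ times, we obtain~$a c^{s_n} x^{2 + p s_n} + O(x^{3 + p s_n})$, as claimed.

\partn{2}
By~\eqref{e:monomial}, $\Delta$ raises the order by at least~$2$, and~$\Delta x^j = b x^{j + 2} + O(x^{j + 3})$ for odd~$j$.
So~$\Delta^N x = b^N x^{2N + 1} + O(x^{2N + 2})$ for every~$N \ge 1$.
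Take~$N = 2^n$.
\end{proof}

\subsection{Multipliers of order~$q$}
\label{ss:order q}
Let~$\gamma$ in~$k^*$ have order~$q$.
Given a series~$A(x) = 1 + a_1 x + a_2 x^2 + \cdots$ in~$k[[x]]$, put
\begin{equation}
\label{e:symmetric}
g(z) := \gamma z A(z^q)
\quad \text{and} \quad
h(x) := x A(x)^q.
\end{equation}

\begin{coro}
\label{c:order q}
For every~$n \ge 0$ we have~$i_n(g^q) = q \, i_n(h)$.
Moreover, the following properties hold.
\begin{enumerate}
\item[1.]
If~$p$ is odd, then~$g$ is minimally ramified if and only if~$a_1 \neq 0$ and~$a_2 \neq \frac{q + 1}{2} a_1^2$.
\item[2.]
If~$p = 2$, $a_1 = 0$, and~$a_2 \neq 0$, then~$i_n(g^q) = 2^{n + 1} q$ for every~$n \ge 0$.
\end{enumerate}
\end{coro}
\begin{proof}
Write~$g^{qp^n}(z) = z (1 + \varepsilon(z))$, so that~$\ord(\varepsilon) = i_n(g^q) \ge 1$.
Iterating the identity~$g(z)^q = h(z^q)$ gives
$$ h^{qp^n}(z^q) / z^q - 1 = (1 + \varepsilon(z))^q - 1. $$
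As~$q \neq 0$ in~$k$, comparing orders yields~$q \, i_n(h^q) = i_n(g^q)$.
Furthermore~$i_n(h^q) = i_n(h)$, because for~$j \ge 2$ the $q$-th iterate of~$x + \beta x^j + \cdots$ is~$x + q \beta x^j + \cdots$.

The coefficients of~$x^2$ and~$x^3$ in~$h$ are~$a = q a_1$ and~$b = q a_2 + \binom{q}{2} a_1^2$.
For odd~$p$ this gives~$a^2 - b = q \left( \frac{q + 1}{2} a_1^2 - a_2 \right)$.
Both parts now follow from Proposition~\ref{p:leading}.
\end{proof}

\section{Optimal cycles}
\label{s:optimal}
We now combine~\S\ref{s:periodic} and~\S\ref{s:ramified}, with~$k = \tK$ and~$\gamma = \tlambda$.

\subsection{Proof of Theorem~\ref{t:existence}}
\label{ss:proof of existence}
Let~$P$ be given by~\eqref{e:polynomials}.
Its reduction has the form of~$g$ in~\eqref{e:symmetric}, and in the three cases~$(a_1, a_2)$ is respectively
$$ (\gamma^{-1}, 0), \qquad (1, \gamma^{-1}), \qquad (0, \gamma^{-1}). $$
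By Corollary~\ref{c:order q}, $\tP$ is minimally ramified if~$p$ is odd, and~$i_n(\tP^q) = 2^{n + 1} q$ for every~$n$ if~$p = 2$.
So~\eqref{e:increment} holds, and it remains to verify condition~(a) or~(b) of Proposition~\ref{p:cycles}.

\partn{Case 1}
$K$ has characteristic zero.
Replacing~$\lambda$ by a variable~$t$ in~\eqref{e:polynomials} gives a monic polynomial over~$\Z[t]$ that becomes a power of~$z$ at~$t = 0$.
Part~$2$ of Lemma~\ref{l:simple} gives~(b).

\partn{Case 2}
$K$ has odd characteristic.
Then~$i_0(\tP^q) = q$, and part~$1$ of Lemma~\ref{l:simple} gives~(a).

\partn{Case 3}
$K$ has characteristic~$2$.
Since~$0 < |\lambda^q - 1| < 1$, there is a $q$-th root of unity~$\omega$ in~$K$ with~$0 < |\lambda - \omega| < 1$.
Put
$$ G(z) := P(z) / z - \omega = (\lambda - \omega) + \lambda (\lambda^q - 1) z^q + z^{2q}. $$
Then~$\widetilde{G}(z) = z^{2q}$, $G(0) \neq 0$, and~$G'(z) = \lambda (\lambda^q - 1) z^{q - 1}$.
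So~$G$ has~$2q$ distinct zeros, all of them in~$\mK \setminus \{ 0 \}$.
The set of these zeros is invariant under multiplication by~$\omega$, and~$P$ acts on it as this multiplication, so~$P^q$ fixes each of them.
Together with~$0$, they are~$2q + 1$ distinct zeros of~$F_0$ in~$\mK$.
Since~$\ord(\tF_0) = 2q + 1$, condition~(a) holds.
This proves Theorem~\ref{t:existence}.
\qed

\subsection{Optimality and minimal ramification}
\label{ss:proof of criterion}
For part~$1$ of Theorem~\ref{t:criterion} we need to know that one increment as in~\eqref{e:increment} already forces minimal ramification.
This is part~$1$ of~\cite[Corollary~3.10]{LR16a}; Proposition~\ref{p:leading} allows us to prove it without Sen's theorem.

\begin{lemm}
\label{l:increment}
Suppose~$p$ is odd, and let~$g(z) = \gamma z + \cdots$ be in~$k[[z]]$.
If for some~$n \ge 1$ the number~$i_{n - 1}(g^q)$ is finite and~$i_n(g^q) - i_{n - 1}(g^q) = qp^n$, then~$g$ is minimally ramified.
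\end{lemm}
\begin{proof}
We first apply the classical Poincar{\'e}--Dulac reduction.
For~$j \ge 1$, conjugating~$g$ by~$z + \beta z^{j + 1}$ leaves the terms of degree at most~$j$ unchanged and adds~$\beta (\gamma^{j + 1} - \gamma)$ to the coefficient of~$z^{j + 1}$.
So this coefficient can be removed whenever~$q \nmid j$.
Doing so for increasing~$j$, the conjugacies converge in~$k[[z]]$.
The numbers~$i_m(g^q)$ are invariant under conjugacy, because for an invertible series~$\psi$ the difference~$\psi(u) - \psi(v)$ is~$u - v$ times a unit.
So we can assume that~$g$ and~$h$ are as in~\eqref{e:symmetric}.
Then~$i_n(h) - i_{n - 1}(h) = p^n$ by Corollary~\ref{c:order q}.

By~\eqref{e:iterate}, the operator~$\Delta^{p^{n - 1}}$ raises the order by at least~$i_{n - 1}(h)$.
Applying it~$p$ times to~$x$, we get~$i_n(h) \ge p \, i_{n - 1}(h)$, that is,
$$ (p - 1) \, i_{n - 1}(h) \le p^n = (p - 1) s_n + 1. $$
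Since~$p > 2$, this gives~$i_{n - 1}(h) \le s_n$, and hence~$i_n(h) \le s_{n + 1}$.
By Proposition~\ref{p:leading} we must have~$a c^{s_n} \neq 0$, so~$a \neq 0$ and~$c \neq 0$.
The same proposition then gives~$i_m(h) = s_{m + 1}$ for every~$m \ge 0$, so~$g$ is minimally ramified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
\partn{1}
Lemma~\ref{l:bound} gives the uniqueness of the cycle and the equality~$\ord(\tPhi_n) = qp^n$.
If~$\tF_{n - 1}$ were zero, then~$\widetilde{H}$ would be the identity, each~$D_j$ in~\eqref{e:factorization} would reduce to~$1$, and we would get~$\tPhi_n = p = 0$.
So~$i_{n - 1}(\tP^q)$ is finite and~$i_n(\tP^q) - i_{n - 1}(\tP^q) = qp^n$.
By Lemma~\ref{l:increment}, $\tP$ is minimally ramified.

\partn{2}
Minimal ramification implies~\eqref{e:increment} and~$i_0(\tP^q) = q$.
In characteristic~$p$, condition~(a) of Proposition~\ref{p:cycles} holds by part~$1$ of Lemma~\ref{l:simple}.
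In characteristic zero, condition~(b) holds by hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:quadratic}]
Apply Theorem~\ref{t:criterion}.
In characteristic zero its extra hypothesis is given by part~$2$ of Lemma~\ref{l:simple} with~$Q_t(z) = tz + z^2$.
\end{proof}

\end{document}
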